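\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fr}{\mathfrak}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\cN}{\mathcal N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Einstein metrics on flag manifolds with many isotropy summands]
{Invariant Einstein metrics on flag manifolds with arbitrarily many isotropy summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a flag manifold of a classical compact simple Lie group of rank $\ell$, whose isotropy group has $s\geq 2$ unitary blocks. We prove that if every block has size at most $\eta\ell$, then the manifold carries at least $\lfloor e^{cs}\rfloor$ pairwise non-homothetic invariant Einstein metrics which are not K\"ahler. Here $\eta$ and $c$ are positive absolute constants. Hence the number of homogeneous Einstein metrics on a full flag manifold, up to isometry and scale, grows at least exponentially with the rank, and almost every flag manifold of large rank admits non-K\"ahler Einstein metrics.
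\end{abstract}

\maketitle

\section*{Introduction}

An Einstein metric is a Riemannian metric $g$ with $\Ric_g=\Lambda g$ for some constant $\Lambda$. For invariant metrics on a compact homogeneous space $G/K$ this is an algebraic condition. B\"ohm, Wang and Ziller \cite{BWZ} conjectured that it has only finitely many solutions, up to scale, when the isotropy summands are pairwise inequivalent. We study how large the number of solutions must be.

Our spaces are the {\it generalized flag manifolds} $M=G/K$, where $G$ is compact and simple and $K$ is the centralizer of a torus. Their invariant K\"ahler--Einstein metrics are known explicitly \cite{AP}. We therefore let $\cN(M)$ be the number of {\it non-K\"ahler} invariant Einstein metrics on $M$, counted up to isometry and scale. The flag manifolds of the classical groups are
\begin{equation}\label{spaces}
\begin{gathered}
SU(n)/S(U(n_1)\times\cdots\times U(n_s)),\\
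SO(2n+m)/U(n_1)\times\cdots\times U(n_s)\times SO(m)\qquad(m\neq2),\\
Sp(n+m)/U(n_1)\times\cdots\times U(n_s)\times Sp(m),
\end{gathered}
\end{equation}
where $n=n_1+\cdots+n_s$ and $m\geq0$. The number of isotropy summands is of order $s^2$.

Arvanitoyeorgos and Chrysikos \cite[Theorems B and C]{AC} counted the Einstein metrics on flag manifolds with four isotropy summands. Their classical spaces are members of (\ref{spaces}) with $s=2$. They also pointed out the absence of general existence theorems for non-K\"ahler Einstein metrics. The two families left unfinished in \cite{AC} were completed in \cite{ACS1}, \cite{ACS2}. Later work treats five summands \cite{ACS3}, second Betti number one \cite{CS}, and several spaces with six summands (see the survey \cite{Ar2}).

For unbounded $s$, the known constructions \cite{Ar1}, \cite{Sa}, \cite{DN}, \cite{AS} use permutations of equal blocks to reduce the equation to a few unknowns. The term $n!/2$ in the lower bounds for $SU(n)/T$ in \cite[Table 2]{AC} counts K\"ahler metrics which are all isometric. Full flag manifolds of small rank have been studied numerically \cite{GM}, \cite{BF}. Bettiol and Friedman \cite{BF} also bound the number of isolated solutions from above, by a quantity which is $e^{O(s^2)}$ for the spaces (\ref{spaces}). We know of no earlier lower bound for $\cN(M)$ that grows faster than every power of $s$, and of no earlier existence theorem for many blocks of arbitrary unequal sizes. Table 1 compares these results with ours.

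\medskip
\begin{center}
{\small
\begin{tabular}{|l|l|l|}
\hline
Flag manifold $M$ & $\cN(M)$ & Reference\\
\hline\hline
four isotropy summands & determined, $\leq4$ & \cite{AC}, \cite{ACS1}, \cite{ACS2}\\
$b_2(M)=1$ & determined, $\leq5$ & \cite{CS}\\
$SO(2ks)/U(k)^s$, $Sp(ks)/U(k)^s$ ($k\geq2$, $s$ large) & $\geq2$ & \cite{AS}\\
$SU(5)/T$, \ $SU(6)/T$ & $\geq11$, \ $\geq34$ & \cite{BF}\\
\hline
(\ref{spaces}) of rank $\ell$, with $s\geq2$ and all $n_i\leq\eta\ell$ & $\geq\lfloor e^{cs}\rfloor$ & Theorem A\\
$G/T$ of large rank $\ell$ & $\geq\lfloor e^{c\ell}\rfloor$ & Theorem B\\
\hline
\end{tabular}}

\smallskip
{\sc Table 1.} Non-K\"ahler Einstein metrics, up to isometry and scale.
\end{center}
\medskip

In Section 1 we write the Einstein equation in one form for all the spaces (\ref{spaces}), and regard its unknowns as distances between the blocks. Section 2 contains a four-point inequality and two nondegenerate approximate solutions. In Section 3 we arrange the blocks into nested clusters and glue these approximate solutions along the resulting tree. The four-point inequality makes the estimates independent of the size and depth of the tree. In Section 4 we solve the isometric problem for the metrics so obtained and count them. This gives our main result.

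\medskip
{\sc Theorem A.} {\it There are absolute constants $\eta,c>0$ with the following property. Let $M=G/K$ be one of the spaces (\ref{spaces}), and let $\ell$ be the rank of $G$. If $s\geq2$ and $n_i\leq\eta\ell$ for all $i$, then
\[
\cN(M)\geq\lfloor e^{cs}\rfloor\geq1 .
\]
If in addition $G$ is orthogonal or symplectic and the $n_i$ are distinct and at least $2$, then $\cN(M)\geq2^s$.}
\medskip

No condition is placed on $m$ or on the ratios $n_i/n_j$. The case $n_1=\cdots=n_s=1$ reads as follows.

\medskip
{\sc Theorem B.} {\it If $G$ is a compact simple Lie group of sufficiently large rank $\ell$, with maximal torus $T$, then $\cN(G/T)\geq\lfloor e^{c\ell}\rfloor$.}
\medskip

The hypothesis of Theorem A holds for most flag manifolds. To make this precise, we count the spaces (\ref{spaces}) of a given group by their unordered lists $(n_1,\dots,n_s)$.

\medskip
{\sc Theorem C.} {\it There is $c'>0$ such that, for every compact simple Lie group of sufficiently large rank $\ell$, all but a fraction $e^{-c'\sqrt\ell}$ of its flag manifolds satisfy $\cN(M)\geq e^{c'\sqrt\ell}$.}
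\medskip

These are lower bounds, not classifications. The constants are small and we do not compute them, so groups of small rank are not covered.

\section{The Ricci tensor of classical flag manifolds}

Let $M$ be one of the spaces (\ref{spaces}). Its blocks are indexed by a set $I$, which consists of $1,\dots,s$, together with $0$ when a factor $SO(m)$ or $Sp(m)$ with $m>0$ is present. We use the following notation.
\[
\begin{array}{c|c|c|c|c}
G&\varepsilon&w_i\ (i\geq1)&w_0&\nu_i\ (i\geq1)\\ \hline
SU&0&n_i&-&0\\
SO&-1&2n_i&m&n_i-1\\
Sp&1&2n_i&2m&n_i+1
\end{array}
\]
Put $\nu_0=0$. The {\it weight} of $A\subset I$ is $W_A=\sum_{i\in A}w_i$. Thus $W=W_I$ is the dimension of the standard complex representation, and $n_i\leq\eta\ell$ implies $w_i\leq\eta W$. Let $\kappa=W+2\varepsilon$, and let $Q$ be the negative of the Killing form.

The $Q$-orthogonal complement of $\fr k$ in $\fr g$ is
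\[
\fr m=\bigoplus_{\{i,j\}\subset I}\fr m_{ij}\oplus\bigoplus_{\nu_i>0}\fr p_i .
\]
Here $\fr m_{ij}$ consists of the matrices supported in the off-diagonal blocks $(i,j)$ and $(j,i)$. The space $\fr p_i$ is the complement of $\fr u(n_i)$ in $\fr{so}(2n_i)$ or $\fr{sp}(n_i)$, and has dimension $n_i\nu_i$. We consider the invariant metrics
\begin{equation}\label{metric}
g=\sum x_{ij}\,Q|_{\fr m_{ij}}+\sum y_i\,Q|_{\fr p_i},\qquad x_{ij}=x_{ji}>0,\quad y_i>0 .
\end{equation}
A product $\nu_iy_i$ is read as $0$ when $\nu_i=0$. Define
\begin{gather*}
\ph(a;p,q)=\frac{a^2-(p-q)^2}{pq},\qquad S_i(x)=\sum_{j\neq i}\frac{w_j}{x_{ij}^2},\\
R_{ij}(x)=2(w_i+w_j)+\sum_{k\neq i,j}w_k\,\ph(x_{ij};x_{ik},x_{jk}).
\end{gather*}
The next proposition is a form of known equations (cf.\ \cite{Ar1}, \cite{AS}).

\begin{prop}\label{einstein}
The metric (\ref{metric}) satisfies $\Ric_g=g/(4\kappa)$ if and only if
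\begin{align}
x_{ij}&=R_{ij}(x)+4\varepsilon-\frac{\nu_iy_i+\nu_jy_j}{x_{ij}}&&(i\neq j),\label{Ex}\\
y_i&=4\nu_i+S_i(x)\,y_i^2&&(\nu_i>0).\label{Ey}
\end{align}
\end{prop}

\begin{proof}
The irreducible summands of $\fr m$ are pairwise inequivalent and correspond to the positive $\fr t$-roots \cite{AP}. The displayed modules are irreducible, with one exception. For $SO$ and $Sp$ and $i,j\geq1$, the module $\fr m_{ij}$ has two summands, with $\fr t$-roots $\theta_i\pm\theta_j$. These are exchanged by an element of $O(2n_i)$ or $Sp(n_i)$ which induces complex conjugation on $U(n_i)$, and this element defines an isometry of $g$. So $\Ric_g$ is a multiple $\rho_aQ$ of $Q$ on each displayed module $\fr m_a$.

Let $x_a$ be the coefficient of $g$ on $\fr m_a$. The formula of Park and Sakane \cite{PS} (see \cite[Proposition 1]{AC}), summed over the irreducible parts of $\fr m_a$, gives
\[
\rho_a=\frac12+\frac1{4\dim\fr m_a}\sum_{b,c}[abc]\,\bigl(\ph(x_a;x_b,x_c)-2\bigr).
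\]
Here $[abc]$ is the sum of $Q([Z,Z'],Z'')^2$ over $Q$-orthonormal bases of $\fr m_a,\fr m_b,\fr m_c$.

In the standard representation, $Q(Z,Z)=-2\kappa\tr Z^2$ for $SU$, and $Q(Z,Z)=-\kappa\tr Z^2$ for $SO$ and $Sp$. Hence, if $Z$ is supported in the blocks $i,j$ and $k$ is another block, the trace of $-(\ad Z)^2$ on $\fr m_{ik}\oplus\fr m_{jk}$ is $(w_k/\kappa)Q(Z,Z)$. The same holds on $\fr m_{ik}$ for $Z\in\fr p_i$. It follows that, up to order, the nonzero triples are
\[
[\fr m_{ij}\,\fr m_{ik}\,\fr m_{jk}]=\frac{w_k\dim\fr m_{ij}}{2\kappa},\qquad
[\fr p_i\,\fr m_{ij}\,\fr m_{ij}]=\frac{w_j\dim\fr p_i}{\kappa}.
\]
For $SO$ and $Sp$ we have $\dim\fr m_{ij}=w_iw_j$. Substitution shows that $4\kappa\rho_a$ is the right side of (\ref{Ex}) on $\fr m_{ij}$, and the right side of (\ref{Ey}) on $\fr p_i$.
\end{proof}

\section{A four-point inequality and two approximate solutions}

\subsection{The four-point inequality}
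If $a,p,q>0$ satisfy the triangle inequalities, then
\begin{equation}\label{phibound}
0\leq\ph(a;p,q)\leq\min\{4,\ a^2/(pq)\}.
\end{equation}
The following lemma concerns three collinear points, with consecutive distances $a$ and $b$, and a fourth point at distances $p,r,q$ from them.

\begin{lemma}\label{four}
Let $a,b,p,q,r>0$, and put $u=p-r$, $v=q-r$ and
\[
\Delta=\ph(a+b;p,q)-\ph(a;p,r)-\ph(b;r,q).
\]
Then
\begin{equation}\label{identity}
pqr\,\Delta=(p+q-a-b)(ab+uv)+(a+b)(a-u)(b-v).
\end{equation}
If $|u|\leq a$, $|v|\leq b$ and $a+b\leq p+q$, then
\begin{equation}\label{margin}
pqr\,\Delta\geq b\,(a-|u|)(p+r-a)\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Both sides of (\ref{identity}) expand to $2r(ab+uv)-v(a^2-u^2)-u(b^2-v^2)$. Under the stated hypotheses, $ab+uv$ and $(a+b)(a-u)$ are both at least $b(a-|u|)$. The two remaining factors $p+q-a-b$ and $b-v$ are nonnegative, and their sum is $p+r-a$.
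\end{proof}

\subsection{Balanced configurations and stars}
Let $\mathcal C$ be a finite set with positive weights $\la_B$ $(B\in\mathcal C)$ of sum $1$. We work with symmetric arrays $z=(z_{BC})_{B\neq C}$ and the maximum norm. For positive $z$ put
\[
\Phi(z)_{BC}=z_{BC}-2(\la_B+\la_C)-\sum_{D\neq B,C}\la_D\,\ph(z_{BC};z_{BD},z_{CD}).
\]

\begin{definition}\label{conf}
(1) The set $\mathcal C$ is $\eta$-balanced if all its weights are at most $\eta$ and it is divided into two colours, each of total weight within $\eta$ of $1/2$. In this case we put $\xi_{BC}=5/9$ if $B,C$ have the same colour, and $\xi_{BC}=5/3$ otherwise.

(2) The set $\mathcal C$ is an $\eta$-star with parameter $\sigma\in(0,1)$ if one element $o$, the centre, has weight $\sigma^2$ and all other weights are at most $\eta$. In this case we put
\[
d=1-\sigma^2,\qquad t=1+\sigma,\qquad X=d+\sigma^2t^2,\qquad f=X/t,
\]
and $\xi_{oB}=f$, $\xi_{BC}=X$ for $B,C\neq o$.
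\end{definition}

Note that $X=1+2\sigma^3+\sigma^4$ and $f=1-\sigma+\sigma^2+\sigma^3$. So all entries of $\xi$ lie in $[5/9,4]$.

Both arrays are limits of two-valued Einstein metrics of the kind studied in \cite{Ar1} and \cite{Sa}. The first comes from the metric on $SU(2k)/T$ whose two values have ratio $(k+2):(3k-2)$. What we need is that they are nondegenerate in all directions, uniformly in the number of points.

\begin{lemma}\label{linear}
Fix $\sigma_0\in(0,1]$. Let $\mathcal C$ be $\eta$-balanced, or an $\eta$-star with $\sigma\geq\sigma_0$, and let $L$ be the differential of $\Phi$ at $\xi$. If $\eta$ is small enough in terms of $\sigma_0$, then $L$ is invertible, $\|L\|+\|L^{-1}\|=O(1)$, and
\begin{equation}\label{taylor}
\Phi(\xi+h)=Lh+O(\eta+\|h\|^2)\qquad(\|h\|\leq1/18).
\end{equation}
The implied constants depend only on $\sigma_0$.
\end{lemma}

\begin{proof}
In the balanced case $\Phi(\xi)=O(\eta)$, because $\frac59=\frac12(1+\frac19)$ and $\ph(\frac53;\frac59,\frac53)=\frac53$. For a star the same estimate follows from $X=d+\sigma^2t^2$, $\ph(f;f,X)=2-t$ and $f=2\sigma^2+d(2-t)$. The weights have sum $1$, and $\ph$ is smooth on $[1/2,5]^3$. This gives (\ref{taylor}) and $\|L\|=O(1)$.

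Given $h$, put $h_{BB}=0$ and $E=\|Lh\|+\eta\|h\|$. It suffices to show that $\|h\|=O(E)$, since for small $\eta$ this implies $\|h\|=O(\|Lh\|)$. We use
\[
\frac{\partial\ph}{\partial a}=\frac{2a}{pq},\qquad
\frac{\partial\ph}{\partial p}=\frac{q^2-p^2-a^2}{p^2q}.
\]
In each weighted sum below, inserting or omitting an element other than the centre costs $O(\eta\|h\|)$.

\smallskip
{\it The balanced case.} Let $\al_B$ be the weighted mean of $h_{BD}$ over the $D$ having the colour of $B$, and let $\be_B$ be its weighted mean over the other colour. According as $B\neq C$ have equal or different colours, the formula for $(Lh)_{BC}$ gives
\begin{equation}\label{lin1}
\begin{aligned}
-h_{BC}+\tfrac9{10}(\al_B+\al_C)+\tfrac1{30}(\be_B+\be_C)&=O(E),\\
-\tfrac{13}5h_{BC}+\tfrac3{10}(\al_B+\al_C)+\tfrac{17}{10}(\be_B+\be_C)&=O(E).
\end{aligned}
\end{equation}
Let $\bar\al_1,\bar\al_2$ be the means of $\al_B$ over the two colours. Since $h$ is symmetric, $\be_B$ has the same mean $\bar\be$ over both. Averaging (\ref{lin1}) over $B$ and $C$ yields
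\[
\tfrac45\bar\al_j+\tfrac1{15}\bar\be=O(E)\quad(j=1,2),\qquad
\tfrac3{10}(\bar\al_1+\bar\al_2)+\tfrac45\bar\be=O(E).
\]
This system has determinant $12/25$, so the three means are $O(E)$. Averaging (\ref{lin1}) over $C$ alone now yields
\[
-\tfrac1{10}\al_B+\tfrac1{30}\be_B=O(E),\qquad \tfrac3{10}\al_B-\tfrac9{10}\be_B=O(E).
\]
The determinant is $2/25$, so $\al_B$ and $\be_B$ are $O(E)$. Then (\ref{lin1}) gives $\|h\|=O(E)$.

\smallskip
{\it The star case.} Let $B,C,D$ range over $\mathcal C\setminus\{o\}$. Put
\[
\al_B=\sum_D\la_Dh_{BD},\qquad\be_B=h_{oB},\qquad
\bar\al=\sum_B\la_B\al_B,\qquad\bar\be=\sum_B\la_B\be_B .
\]
The formulas for $X(Lh)_{BC}$ and $X(Lh)_{oB}$ give
\begin{align}
-Xh_{BC}+\al_B+\al_C+\sigma^2t^3(\be_B+\be_C)&=O(E),\label{lin2}\\
t\al_B+(X-2d)\be_B+(2-t^2)\bar\be&=O(E).\label{lin3}
\end{align}
Multiply (\ref{lin2}) by $\la_C$ and sum over $C$, to get
\begin{equation}\label{lin4}
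(d-X)\al_B+\sigma^2dt^3\be_B+\bar\al+\sigma^2t^3\bar\be=O(E).
\end{equation}
Multiplying (\ref{lin4}) and (\ref{lin3}) by $\la_B$ and summing, we obtain a system for $(\bar\al,\bar\be)$ with determinant
\[
\det\begin{pmatrix}2d-X&2\sigma^2dt^3\\ t&X-dt^2\end{pmatrix}=-2\sigma tX .
\]
Hence $\bar\al$ and $\bar\be$ are $O(E)$. Now (\ref{lin4}) and (\ref{lin3}) form a system for $(\al_B,\be_B)$ with determinant
\[
\det\begin{pmatrix}d-X&\sigma^2dt^3\\ t&X-2d\end{pmatrix}=-2\sigma^3t^3 .
\]
So $\al_B$ and $\be_B$ are $O(E)$, and (\ref{lin2}) gives $\|h\|=O(E)$.
\end{proof}

\section{Invariant Einstein metrics associated to hierarchies}

A {\it hierarchy} on $I$ is a family of subsets of $I$, called {\it clusters}, such that $I$ is a cluster, each cluster has at least two elements, and any two clusters are nested or disjoint. The {\it children} of a cluster $A$ are the maximal proper subsets of $A$ which are clusters or singletons. They partition $A$, and we give a child $B$ the weight $\la_B=W_B/W_A$. For $i\neq j$, we denote by $A(ij)$ the smallest cluster containing $i$ and $j$.

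Clusters correspond to subgroups between $K$ and $G$. Shrinking a metric along nested intermediate subgroups is a central idea of the variational theory of \cite{BWZ} and \cite{Bo}. Here we use it to produce a separate solution for each hierarchy.

\begin{definition}
A hierarchy is $\eta$-admissible if the children of every cluster $A\neq I$ are $\eta$-balanced, and the children of $I$ are either $\eta$-balanced or form an $\eta$-star with centre $\{0\}$. The colourings are part of the data.
\end{definition}

We write $\xi^A,\Phi_A,L_A$ for the objects of Section 2 attached to the children of $A$. Every child $B$ of $A$, other than the centre of a star, satisfies $1\leq W_B\leq\eta W_A$. In particular $W_A\leq\eta W_{A'}$ for any clusters $A\subsetneq A'$.

\begin{theorem}\label{glue}
For each $\sigma_0\in(0,1]$ there is $\eta(\sigma_0)\in(0,1/200)$ with the following property. Let $\eta\leq\eta(\sigma_0)$, and take an $\eta$-admissible hierarchy on $I$, with $\sigma\geq\sigma_0$ if the children of $I$ form a star. Choose a sign $\tau_i=\pm1$ for each $i$ with $\nu_i>0$. Then (\ref{Ex}), (\ref{Ey}) have a positive solution such that $2S_i(x)y_i-1$ has sign $\tau_i$, and
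\begin{equation}\label{close}
|x_{ij}/W_A-\xi^A_{BC}|\leq1/18
\end{equation}
whenever $i\in B$, $j\in C$ and $B,C$ are different children of a cluster $A$.
\end{theorem}

\begin{proof}
All implied constants depend only on $\sigma_0$. We take $\delta>0$ small in terms of these constants, and assume $\eta\leq\delta^2$. We will construct a vector field which points into a convex polytope and whose zeros are solutions.

\smallskip
{\it Step 1. The polytope.} Choose an element $\iota(B)$ in every cluster or singleton $B$. For a symmetric array $x$ and different children $B,C$ of $A$, put
\[
h^A_{BC}=x_{\iota(B)\iota(C)}/W_A-\xi^A_{BC}.
\]
Let $\Omega$ be the set of all $x$ such that
\begin{align}
\|h^A\|&\leq\delta&&\text{for every cluster }A,\label{face1}\\
x_{il}&\leq x_{ij}+x_{jl}&&\text{for all }i\neq j\text{ and }l\notin A(ij).\label{face2}
\end{align}
Condition (\ref{face2}) applies to both orders of $i,j$, so it says $|x_{il}-x_{jl}|\leq x_{ij}$. The set $\Omega$ is closed and convex. It contains the array given by $x_{ij}=W_A\xi^A_{BC}$ for $i\in B$, $j\in C$.

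We claim that for $x\in\Omega$, $i\in B$ and $j\in C$,
\begin{equation}\label{size}
|x_{ij}-x_{\iota(B)\iota(C)}|\leq10\eta W_A,\qquad W_A/2\leq x_{ij}\leq5W_A .
\end{equation}
We use induction on $|A|$. If $i\neq\iota(B)$, then $B$ is a cluster, and
\[
|x_{ij}-x_{\iota(B)j}|\leq x_{i\iota(B)}\leq5W_B\leq5\eta W_A .
\]
Replacing $j$ by $\iota(C)$ in the same way gives the first estimate. As $\delta+10\eta\leq1/18$, we obtain (\ref{close}), and with it the second estimate. Thus $\Omega$ is a compact polytope of positive arrays.

Consider three distinct indices, and let $A$ be the smallest cluster containing them. For $x\in\Omega$ there are three possibilities.
\begin{enumerate}
\item[(a)] Two of the indices lie in one child of $A$. Then their three distances satisfy the triangle inequalities, by (\ref{face2}) and (\ref{size}).
\item[(b)] They lie in three different children, and the children of $A$ are balanced. Then each triangle inequality holds with slack at least $(\frac59-\frac3{18})W_A\geq W_A/3$.
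\item[(c)] They lie in three different children of $A=I$, and the children of $I$ form a star. Since $X\leq2f$, the triangle inequalities hold up to an error $O(\delta W)$.
\end{enumerate}

\smallskip
{\it Step 2. Elimination of $y$.} Let $\nu_i>0$, and let $A$ be the smallest cluster containing $i$. Then $\nu_i\leq w_i\leq\eta W_A$. By (\ref{size}),
\[
\frac1{50W_A}\leq\frac{W_A-w_i}{25W_A^2}\leq S_i(x)\leq\sum_{A'\supseteq A}\frac4{W_{A'}}\leq\frac8{W_A},
\]
where $A'$ runs over clusters. So $16\nu_iS_i\leq128\eta<1$, and
\[
y_i(x)=\frac{1+\tau_i\sqrt{1-16\nu_iS_i(x)}}{2S_i(x)}
\]
is a positive solution of (\ref{Ey}), continuous on $\Omega$. It satisfies $y_i\leq50W_A\leq100x_{ij}$ for every $j$. Put
\[
e_{ij}=4\varepsilon-\frac{\nu_iy_i(x)+\nu_jy_j(x)}{x_{ij}},\qquad F_{ij}=x_{ij}-R_{ij}(x)-e_{ij}.
\]
Since $1\leq\eta W_{A(ij)}$, we have $e_{ij}=O(\eta W_{A(ij)})$. It remains to find a zero of $F$ in $\Omega$.

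\smallskip
{\it Step 3. Separation of scales.} Let $i\in B$ and $j\in C$, where $B,C$ are different children of $A$. We split the sum in $R_{ij}$ into three parts.

If $k\in B\cup C$, the triple $i,j,k$ is of kind (a). Such $k\neq i,j$ have total weight at most $2\eta W_A$, because the centre of a star is a singleton. By (\ref{phibound}) they contribute $O(\eta W_A)$. For the same reason, $2(w_i+w_j)=2(W_B+W_C)+O(\eta W_A)$.

If $k\notin A$, the triple is again of kind (a). Group these $k$ by the cluster $A'=A(ik)=A(jk)$. By (\ref{phibound}) and (\ref{size}), their contribution is nonnegative and at most
\[
\sum_{A'\supsetneq A}W_{A'}\frac{25W_A^2}{(W_{A'}/2)^2}\leq100W_A(\eta+\eta^2+\cdots)=O(\eta W_A).
\]

If $k$ lies in a third child $D$ of $A$, put $z=\xi^A+h^A$. The function $\ph$ is homogeneous of degree $0$, so (\ref{size}) gives $\ph(x_{ij};x_{ik},x_{jk})=\ph(z_{BC};z_{BD},z_{CD})+O(\eta)$.

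Adding the three parts and using (\ref{taylor}), we find
\begin{equation}\label{main}
F_{ij}=W_A\bigl(\Phi_A(\xi^A+h^A)_{BC}+O(\eta)\bigr)=W_A\bigl((L_Ah^A)_{BC}+O(\delta^2)\bigr).
\end{equation}

\smallskip
{\it Step 4. The faces (\ref{face2}).} Suppose that $x\in\Omega$ and $x_{il}=x_{ij}+x_{jl}$, where $l\notin A=A(ij)$. Then $A\neq I$, so the children of $A$ are balanced. We claim that
\begin{equation}\label{inward}
F_{il}-F_{ij}-F_{jl}\leq-W_A/500+O(\delta W_A).
\end{equation}
Put $a=x_{ij}$ and $b=x_{jl}$. For $k\neq i,j,l$, let $\Delta_k$ be the quantity of Lemma \ref{four} with $p=x_{ik}$, $r=x_{jk}$, $q=x_{lk}$. We have $\ph(a+b;a,b)=4$ and $\ph(a;a+b,b)=\ph(b;a,a+b)=0$. So the terms containing $w_i,w_j,w_l$ cancel, and
\begin{equation}\label{difference}
F_{il}-F_{ij}-F_{jl}=-\sum_{k\neq i,j,l}w_k\Delta_k-(e_{il}-e_{ij}-e_{jl}).
\end{equation}
Since $x_{il}$ is larger than $x_{ij}$ and $x_{jl}$, the definition of $e$ gives
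\[
e_{il}-e_{ij}-e_{jl}\geq-4\varepsilon\geq-4\eta W_A .
\]

First let $k$ lie in a child of $A$ containing neither $i$ nor $j$. The triple $i,j,k$ is of kind (b), and the triples $j,k,l$ and $i,k,l$ are of kind (a). Also $p,r\leq5W_A$ and $q\leq b+r\leq2b$. By (\ref{margin}),
\[
\Delta_k\geq\frac{(W_A/3)^2}{2(5W_A)^2}=\frac1{450}.
\]
These $k$ have total weight at least $(1-2\eta)W_A$, so they contribute at least $W_A/500$ to $\sum w_k\Delta_k$.

For any other $k$, the triple $i,j,k$ is of kind (a) or (b), because $i$ and $j$ lie in one child of $I$. Hence $|u|\leq a$. Lemma \ref{four} then gives $\Delta_k\geq0$, unless the triples $j,k,l$ and $i,k,l$ are of kind (c). In that case $b,p,q,r\in[W/2,5W]$, and
\[
|v|\leq b+O(\delta W),\qquad p+q-a-b\geq-O(\delta W).
\]
So $ab+uv$ lies between $-O(\delta aW)$ and $O(aW)$, and $(a+b)(a-u)$ lies between $0$ and $O(aW)$. Both products in (\ref{identity}) are therefore at least $-O(\delta aW^2)$, and $\Delta_k\geq-O(\delta a/W)$. These $k$ have total weight at most $W$, and $a\leq5W_A$. Thus they contribute at least $-O(\delta W_A)$. Now (\ref{inward}) follows from (\ref{difference}).

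\smallskip
{\it Step 5. The vector field.} For each cluster $A$ define the array $F^A_{BC}=F_{\iota(B)\iota(C)}$. For $i\in B$ and $j\in C$ put
\[
V_{ij}=F_{ij}-F^A_{BC}-(L_A^{-1}F^A)_{BC}.
\]
This is a continuous vector field on $\Omega$. By (\ref{main}) and Lemma \ref{linear},
\begin{equation}\label{rep}
V_{\iota(B)\iota(C)}=-(L_A^{-1}F^A)_{BC}=-W_A\bigl(h^A_{BC}+O(\delta^2)\bigr).
\end{equation}
So $V$ points strictly inward along each face $h^A_{BC}=\pm\delta$.

Next consider a face $x_{il}=x_{ij}+x_{jl}$, with $l\notin A=A(ij)$. The indices $i,j$ lie in one child of $A(il)=A(jl)$, so $V_{il}-V_{jl}=F_{il}-F_{jl}$. Moreover $V_{ij}-F_{ij}=O(\delta W_A)$ by (\ref{main}). Thus (\ref{inward}) gives $V_{il}-V_{ij}-V_{jl}<0$ for small $\delta$, and $V$ points strictly inward here too.

Let $P$ be the Euclidean nearest point projection onto $\Omega$. By Brouwer's theorem, $x\mapsto P(x+V(x))$ has a fixed point $x\in\Omega$. There $V(x)$ is a nonnegative combination of the outward normals of the constraints which are active at $x$. It has negative inner product with each of these normals, so $|V(x)|^2\leq0$. Hence $V(x)=0$. By (\ref{rep}), $F^A=0$ for all $A$, and therefore $F(x)=V(x)=0$.
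\end{proof}

For blocks of equal size, the two values of $y_i$ in Step 2 already occur in \cite{Sa} and \cite{AS}, where the same value is taken in every block.

\section{The isometric problem}

\subsection{Isometries between the metrics}
We assume from now on that $s\geq2$ and $n_i\leq\ell/200$ for all $i$. Then $\ell\geq200$ and $b_2(M)\geq2$.

We use a theorem of Onishchik (see \cite[\S3.3]{Akh}). If $G$ is simple and $J$ is an invariant complex structure on $M$, then the identity component of the group of biholomorphisms of $(M,J)$ is the adjoint group of $G^{\mathbb C}$, except in three cases, all of which have $b_2(M)=1$.

\begin{prop}\label{isom}
If two metrics $(x,y)$ and $(x',y')$ of the form (\ref{metric}) are isometric, then there is a permutation $\pi$ of $I$, fixing $0$ and preserving the sizes $n_i$, such that $x'_{\pi(i)\pi(j)}=x_{ij}$ and $y'_{\pi(i)}=y_i$.
\end{prop}

\begin{proof}
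Let $\bar G$ be the adjoint group of $G$, and let $G'\supset\bar G$ be the identity component of the isometry group of an invariant metric $g$. Fix an invariant K\"ahler form $\omega$ with complex structure $J$. The average of $\omega$ over $G'$ is cohomologous to $\omega$, so it differs from $\omega$ by the differential of a $G$-invariant $1$-form. Such a form vanishes, because $K$ fixes no nonzero vector of $\fr m$. Hence $G'$ preserves $\omega$.

On each isotropy summand, $\omega$ is a positive multiple of $g(J\cdot,\cdot)$. So $J$ is the orthogonal factor in the polar decomposition of $\omega$ with respect to $g$, and $G'$ preserves $J$. Since $\bar G$ is a maximal compact subgroup of its complexification, Onishchik's theorem gives $G'=\bar G$.

An isometry between two invariant metrics therefore normalizes $\bar G$. After composing with an element of $G$, we may assume that it fixes the origin. Its differential there is the restriction to $\fr m$ of an automorphism of $\fr g$ which preserves $\fr k$. As $\ell>4$, this automorphism is conjugation by a unitary, orthogonal or symplectic matrix. For $SU$ it may also be composed with complex conjugation, which preserves $\fr k$ and each $\fr m_{ij}$.

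The matrix normalizes the connected centre of $K$, so it permutes the isotypic subspaces of this torus in $\mathbb C^W$, $\mathbb R^W$ or $\mathbb H^\ell$. These subspaces are the blocks. The block $0$ is the fixed subspace of the torus; for $SO$ this uses $m\neq2$. We obtain a permutation $\pi$ such that $\fr m_{ij}$ is mapped to $\fr m_{\pi(i)\pi(j)}$ and $\fr p_i$ to $\fr p_{\pi(i)}$. The automorphism preserves $Q$, and the result follows.
\end{proof}

\begin{prop}\label{distinct}
The metrics of Theorem \ref{glue} are not K\"ahler for any complex structure. If two of them are homothetic, then a permutation of $I$ which fixes $0$ and preserves the sizes carries the clusters and signs of the first to those of the second. If the children of $I$ are balanced for both metrics, it also matches their colourings, up to an exchange of the two colours.
\end{prop}

\begin{proof}
Suppose that $g$ is K\"ahler. Its K\"ahler form is harmonic, hence $G$-invariant, and so equals $Q(Z,[\cdot,\cdot])$ for some $Z$ in the centre of $\fr k$. The coefficient of $g$ on the root plane of a root $\al$ is then $|\al(Z)|$. Let $\gamma_1,\dots,\gamma_s$ be the real coordinates of $Z$ on the unitary blocks.

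For $SU$ we get $x_{ij}=|\gamma_i-\gamma_j|$, so every triangle is degenerate. This contradicts (\ref{close}) for three indices in different children of $I$. For $SO$ and $Sp$ we get $0<x_{ij}=|\gamma_i-\gamma_j|=|\gamma_i+\gamma_j|$ for $i,j\geq1$. So exactly one member of each pair $\gamma_i,\gamma_j$ vanishes, which forces $s=2$. But then $m>0$, and $|\gamma_i|=x_{0i}>0$ for both $i$, a contradiction.

All our metrics have Einstein constant $1/(4\kappa)$, so homothetic ones are isometric. By Proposition \ref{isom}, it remains to recover the data from $(x,y)$. The sign $\tau_i$ is that of $2S_i(x)y_i-1$. If the children of $I$ are balanced, then by (\ref{close}) two indices lie in children of the same colour exactly when $x_{ij}<W$.

Finally, a proper subset $A\subset I$ with $|A|\geq2$ is a cluster if and only if
\[
\min_{i\in A,\ l\notin A}x_{il}>10\max_{i\neq j\in A}x_{ij}.
\]
Indeed, for a cluster the left side is at least $W_A/(2\eta)$ and the right side is at most $50W_A$. If $A$ is not a cluster, let $A'$ be the smallest cluster containing it. Then $A$ meets two children of $A'$, so the right side is at least $5W_{A'}$. A point of $A'\setminus A$ shows that the left side is at most $5W_{A'}$.
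\end{proof}

\subsection{The number of isometry classes}

\begin{proof}[Proof of Theorem A]
With the notation of Theorem \ref{glue}, put
\[
\eta_1=\eta(1),\qquad\sigma_0=\sqrt{\eta_1},\qquad\eta=\min\{\eta_1,\eta(\sigma_0)\}.
\]
Call a hierarchy {\it fine} if $\{0\}$ is a child of $I$ (when $0\in I$), and every other child $B$ of any cluster $A$ has $W_B\leq\eta W_A$.

Theorem \ref{glue} applies to every fine hierarchy. Indeed, a set whose weights are all at most $\eta'$ can be made $\eta'$-balanced, by adding elements to the first colour until its weight reaches $1/2$. If $0\notin I$ or $w_0\leq\eta_1W$, this makes the hierarchy $\eta_1$-admissible with no star. Otherwise it becomes $\eta$-admissible, with a star of parameter $\sigma>\sigma_0$. By hypothesis, the hierarchy whose only cluster is $I$ is fine. So $\cN(M)\geq1$.

Divide $\{1,\dots,s\}$ into classes according to the size $n_i$, and let $\mu$ be the number of classes. We prove two lower bounds.

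\smallskip
{\it Many different sizes.} Use the hierarchy $\{I\}$. For $SO$ and $Sp$, at least $\mu-1$ classes have $\nu_i>0$. Choose one sign for each of these classes. By Proposition \ref{distinct}, this gives at least $2^{\mu-1}$ non-homothetic metrics. If the sizes are distinct and at least $2$, it gives $2^s$, which is the last assertion of the theorem.

For $SU$, the $\lfloor\mu/2\rfloor$ lightest classes have total weight at most $W/2$. Give each of them one of the two colours arbitrarily. Add further indices to the first colour until its weight reaches $W/2$, and give the rest the second colour. This colouring is balanced. By Proposition \ref{distinct}, the homothety class of the metric determines the initial choices up to an exchange of colours. So for all three types of group,
\begin{equation}\label{count1}
\cN(M)\geq2^{\mu/2-2}.
\end{equation}

\smallskip
{\it Many repeated sizes.} Let $q=\lceil2/\eta\rceil$. We define sets $\mathcal T_j$ of isomorphism classes of rooted trees. A tree in $\mathcal T_0$ is a root joined to $k$ leaves, where $q\leq k\leq2q$. A tree in $\mathcal T_{j+1}$ is a new root joined to the roots of $q$ trees from $\mathcal T_j$, repetitions being allowed.

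A tree in $\mathcal T_j$ has between $q^{j+1}$ and $2q^{j+1}$ leaves. Hence each child of a vertex carries at most a fraction $2/q\leq\eta$ of the leaves below that vertex. The numbers $t_j=|\mathcal T_j|$ satisfy $t_0=q+1$ and, since $q!\leq q^{q-1}$,
\[
t_{j+1}=\binom{t_j+q-1}{q}\geq\frac{t_j^q}{q!}\geq q\Big(\frac{t_j}q\Big)^q .
\]
Therefore $t_j\geq q(1+1/q)^{q^j}$.

Consider a class with $k\geq k_0=2q/\eta$ elements, and take the largest $j$ with $2q^{j+1}\leq\eta k$. Then $q^j>\eta k/(2q^2)$, so
\[
t_j\geq e^{c_1k},\qquad c_1=\frac{\eta\log(1+1/q)}{2q^2}.
\]
Choose a tree in $\mathcal T_j$ and label its leaves by distinct elements of the class. Take as clusters the sets of leaves below its non-leaf vertices. The largest of them has weight at most $\eta W$.

Do this independently in all classes with at least $k_0$ elements, and add the cluster $I$. The result is a fine hierarchy. A permutation preserving sizes preserves each class. So by Proposition \ref{distinct}, different choices of trees give non-homothetic metrics. The unused classes contain at most $k_0\mu$ indices, and thus
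\begin{equation}\label{count2}
\cN(M)\geq e^{c_1(s-k_0\mu)}.
\end{equation}

\smallskip
Use (\ref{count1}) if $\mu\geq s/(2k_0)$, and (\ref{count2}) otherwise. We obtain $\cN(M)\geq\frac14e^{3cs}$ for an absolute constant $c>0$. If $e^{cs}\geq2$, this is at least $e^{cs}$. If $e^{cs}<2$, the required bound is $\cN(M)\geq1$, which was shown above.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\ell\geq1/\eta$, then $G$ is classical, and $G/T$ is one of the spaces (\ref{spaces}) with all $n_i=1$ and $s\geq\ell$. So Theorem A applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $p(n)$ be the number of partitions of $n$. By \cite{HR}, $\log p(n)\sim\pi\sqrt{2n/3}$. Each list $(n_i)$ is a partition of an integer not exceeding $\ell+1$, and each classical group of rank $\ell$ has at least $p(\ell)$ lists.

Removing a largest part shows that at most
\[
(\ell+2)^2\,p\bigl(\lfloor(1-\eta)\ell\rfloor+1\bigr)
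\]
lists have a part larger than $\eta\ell$.

Next let $k=\lfloor\sqrt\ell/10\rfloor$. The partitions with at most $k$ parts have generating function $\prod_{j\leq k}(1-z^j)^{-1}$. Evaluate it at $z=e^{-k/\ell}$, and use $1-e^{-a}\geq a/2$ for $0\leq a\leq1$. For large $\ell$, the number of lists with $s\leq k$ is then at most
\[
e^{k+1}\,\frac{(2\ell/k)^k}{k!}\leq e\Big(\frac{2e^2\ell}{k^2}\Big)^k\leq e^{\sqrt\ell}.
\]

Together, these two kinds of lists form a fraction at most $e^{-c'\sqrt\ell}$ of the total, for some $c'>0$ and all large $\ell$. For every other list, Theorem A gives $\cN(M)\geq\lfloor e^{c\sqrt\ell/10}\rfloor$. Decreasing $c'$ if necessary completes the proof.
\end{proof}

\end{document}
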